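\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\problemstatement}[4]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\linewidth}
\textbf{#1}\par\smallskip\textbf{Input.} #2\par\smallskip\textbf{Parameter.} #3\par\smallskip
\textbf{Question.} #4\end{minipage}}\par\medskip}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
\newcommand{\reach}{\leadsto}
\newcommand{\F}{\mathcal F}
\newcommand{\WK}{\mathrm{WK}[1]}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\st}{start}
\DeclareMathOperator{\en}{end}
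\setlist{itemsep=2pt,topsep=4pt}
\setlist[enumerate]{label=(\roman*)}

\title{No Polynomial Kernels for Planar Directed\\ Subset Feedback Vertex Set and Skew Multicut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Directed Feedback Vertex Set} has no polynomial kernel unless $\collapse$, but Sheng and Xiao showed that it has one on planar digraphs. They asked whether their compression can help with directed cut problems in the plane. We prove that planarity stops helping as soon as only the cycles through a prescribed set have to be hit. On planar digraphs, \textsc{Directed Subset Feedback Vertex Set}, \textsc{Skew Multicut}, \textsc{Directed Multicut} and \textsc{Directed Odd Cycle Transversal} are all $\WK$-hard, and none has a polynomial compression unless $\collapse$. The same holds for arc deletion, although planar feedback arc set is solvable in polynomial time. We also show, with no complexity assumption, that compressing planar \textsc{Skew Multicut} before the order of the terminals is known requires $2^{\Omega(k)}$ bits, even with $O(k)$ terminals.

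The proof has three stages. First, we build a planar lookup table that tests membership in an arbitrary set of $n$-bit strings with $O(n)$ deletions. Its crossings are arranged so that every unintended path they create is harmless. Second, we control the tables by Boolean variables using concentric rings. Finally, we translate the resulting network into each of the eight deletion problems.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\textsc{Directed Feedback Vertex Set} (DFVS) asks for at most $k$ vertices that meet all directed cycles of a digraph. In its subset version, only some of the cycles matter.

\problemstatement{\textnormal{\textsc{Directed Subset Feedback Vertex Set}} (Subset DFVS)}
{A digraph $D$, a set $S\subseteq V(D)$, and an integer $k\geq0$.}
{$k+|S|$.}
{Is there a set $X$ of at most $k$ vertices such that no directed cycle of $D-X$ meets $S$?}

The fixed-parameter algorithm for DFVS~\cite{Chen} works through the following cut problem.

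\problemstatement{\textnormal{\textsc{Skew Multicut}}}
{A digraph $D$, a linearly ordered set $T\subseteq V(D)$ of terminals, and an integer $k\geq0$.}
{$k+|T|$.}
{Is there a set $X$ of at most $k$ nonterminal vertices such that no terminal reaches a later terminal in $D-X$?}

\textsc{Directed Multicut} generalizes this problem by listing the forbidden ordered pairs of terminals, and has the same parameter. \textsc{Directed Odd Cycle Transversal} (DOCT), with parameter $k$, asks for at most $k$ vertices meeting all directed cycles of odd length. In the \emph{arc version} of each problem, $X$ is a set of arcs.

Two recent results describe the kernelization of DFVS. On general digraphs it has no polynomial kernel unless $\collapse$, by independent work of Koana and Kumabe~\cite{KK} and of Kundu, Lokshtanov, Panolan, Ramanujan, Saurabh, and Zehavi~\cite{Kundu}. On planar digraphs it has one, by a theorem of Sheng and Xiao~\cite{SX}. It is natural to hope that planarity removes the obstruction for directed separation problems in general. Sheng and Xiao raise this possibility and suggest two routes: adapting their compression to terminal separation, or reducing planar cut problems to planar DFVS.

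We show that planar DFVS is an exception. Its nearest relatives remain hard to compress in the plane.

\begin{theorem}\label{thm:main}
Subset DFVS, \textsc{Skew Multicut}, \textsc{Directed Multicut} and DOCT are $\WK$-hard on planar digraphs, in both their vertex and arc versions. None of these eight problems has a polynomial compression unless $\collapse$, and none has a polynomial Turing kernel unless every problem in $\WK$ has one.
\end{theorem}

Both routes are therefore closed for these problems unless $\collapse$, since a polynomial parameter transformation to planar DFVS followed by the kernel of~\cite{SX} would be a polynomial compression. For arc deletion the contrast is sharper: meeting \emph{all} cycles of a planar digraph with the fewest arcs takes polynomial time, by the algorithmic form of the Lucchesi--Younger theorem~\cite{LY}.

W\l odarczyk~\cite[Section~4.8]{Dagstuhl} asked whether \textsc{Skew Multicut} on planar acyclic digraphs has a polynomial kernel, and whether the compression can be done before the order of the terminals is given. Without acyclicity, the second task is impossible even with unlimited running time.

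\begin{theorem}\label{thm:oblivious}
Let $n\geq1$, $k=4n-1$ and $t=12n-2$. Suppose that every planar digraph with $t$ named terminals is assigned a bit string that determines, for every order of the terminals, whether \textsc{Skew Multicut} has a solution of size at most $k$. Then one of these strings has length at least $2^n-1$. This holds for vertex deletion and for arc deletion.
\end{theorem}

Since $t!$ bits always suffice, the bound is tight up to a logarithmic factor in the exponent. Our instances contain many directed cycles, so we do not settle W\l odarczyk's question for acyclic digraphs. Nor do we settle planar \textsc{Directed Multiway Cut}.

\subsection{Related Work}

\paragraph{Parameterized algorithms.}
\textsc{Skew Multicut}~\cite{Chen} and Subset DFVS~\cite{Chitnis} are fixed-parameter tractable in $k$, so both have kernels of some size. On general digraphs, \textsc{Directed Multicut}~\cite{PW} and DOCT~\cite{DOCT} are $\mathrm W[1]$-hard.

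\paragraph{Kernels in undirected and planar graphs.}
The undirected versions of Subset DFVS and DOCT have randomized polynomial kernels~\cite{HK,KW}. On planar graphs, sparsification of Steiner trees gives deterministic polynomial kernels for \textsc{Multiway Cut} and \textsc{Odd Cycle Transversal}~\cite{PPSvL,JPvL}. The kernel of Sheng and Xiao~\cite{SX} brought this line of work to digraphs. A notable planar problem on the negative side is \textsc{Disjoint Paths}, which is $\WK$-hard~\cite{WZ}.

\paragraph{Lower bounds for directed problems.}
Cygan et al.~\cite{Cygan} ruled out polynomial kernels for \textsc{Directed Multiway Cut} on general digraphs. The closest earlier results are the two lower bounds for DFVS~\cite{KK,Kundu}. Both use long cycles that must be cut exactly once, with cross arcs that compare the positions of the cuts, and both activate these comparisons by Boolean choices. Our table uses these two devices as well. Like Kundu et al., we reduce from \textsc{Set Cover} with one gadget for each chosen set.

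The selectors in~\cite{KK,Kundu} are not planar. They cannot be planarized within DFVS, as this would contradict~\cite{SX} unless $\collapse$. The new ingredients here are a lookup procedure that has only local crossings and a proof that these crossings can be made into vertices.

\subsection{Technical Overview}

We work with networks that have deletable arcs, fixed arcs and special arcs. A solution must destroy every closed walk that uses exactly one special arc. We certify solutions by labels that never decrease along a surviving arc and increase along each special arc.

\paragraph{1. Looking up a string.}
Sort a set $\F$ of $n$-bit strings lexicographically. A \emph{row} is a directed path with one arc for each string, so one deletion in a row names a string. For each coordinate and each bit value there are test rows that can be cut only at strings having that value. An assignment $b$ activates the test rows that agree with it. Parallel \emph{rungs} force the cuts on consecutive active rows to occur at nondecreasing positions. We test the coordinates in the order $1,\ldots,n,n,\ldots,1$. The two tests of each coordinate enclose all tests of later coordinates, and this forces $b\in\F$.

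\paragraph{2. Making the crossings harmless.}
Because there are two alternative test rows at every stage, some rows must receive and send rungs on the same side. These rungs cross. We draw them so that outgoing rung $p$ meets incoming rung $q$ only if $q<p$. Turning the crossings into vertices then creates two kinds of new paths. Paths of the first kind return to the same row at an earlier position, so they cannot bypass its cut. Paths of the second kind skip a row altogether, and the labels increase quickly enough from row to row to permit them. The first kind creates directed cycles. DFVS would have to hit these cycles, but our problems need not.

\paragraph{3. Supplying the variables.}
Each Boolean variable becomes a ring around the whole construction, with exactly two minimum solutions. An arc that should be present only under some condition is routed out through all the rings and back. It crosses an irrelevant ring by two alternative branches, exactly one of which survives.

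\paragraph{4. Returning to the deletion problems.}
Grids and parallel paths protect the parts that must not be deleted. The special arcs then become vertices of $S$, terminal pairs, or paths of odd length.

\medskip
Section~\ref{sec:prelim} defines networks. Section~\ref{sec:table} carries out the first two steps, Section~\ref{sec:rings} the third, and Section~\ref{sec:return} the fourth.

\section{Preliminaries}
\label{sec:prelim}

Walks, paths and cycles are directed unless stated otherwise. We write $u\reach v$ for a path from $u$ to $v$, and $[n]=\{1,\ldots,n\}$. A digraph is planar if its underlying undirected multigraph is planar.

\subsection{Transformations}

A \emph{polynomial parameter transformation} is a polynomial-time reduction whose output parameter is bounded by a polynomial in the input parameter. A \emph{polynomial compression} is a polynomial-time reduction to any fixed language whose output length is polynomial in the parameter. Hardness for the class $\WK$ of Hermelin et al.~\cite{Hermelin} is defined by polynomial parameter transformations. A polynomial Turing kernel for a $\WK$-hard problem gives one for the whole class.

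In \textsc{Set Cover} we are given a family $\F$ of subsets of $[n]$ and an integer $\ell$, and ask whether at most $\ell$ members of $\F$ cover $[n]$. This is our only external ingredient.

\begin{theorem}[\cite{Dom,Hermelin}; see {\cite[Theorem~19.7]{Book}}]\label{thm:setcover}
\textsc{Set Cover} parameterized by $n$ is $\WK$-hard and has no polynomial compression unless $\collapse$.
\end{theorem}

\subsection{Networks}

A \emph{network} is a digraph $G$ in which every arc is \emph{deletable}, \emph{fixed} or \emph{special}, and every special arc $e$ has an integer \emph{threshold} $\tau(e)$. A \emph{violation} is a closed walk in which exactly one step uses a special arc. A set $X$ of deletable arcs is \emph{admissible} if $G-X$ has no violation. A labeling $\varphi:V(G)\to\mathbb Z\cup\{\pm\infty\}$ \emph{certifies} $X$ if
\[
\begin{aligned}
\varphi(u)&\leq\varphi(v)&&\text{for every nonspecial arc $u\to v$ outside $X$},\\
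\varphi(u)&\leq\tau(e)<\varphi(v)&&\text{for every special arc $e=u\to v$}.
\end{aligned}
\]
If $X$ is certified, then no closed walk of $G-X$ uses any special arc. Our reduction gives a small certified set on YES-instances and no small admissible set on NO-instances. This gap lets one construction serve all eight problems.

\subsection{Conditional Arcs}

A \emph{conditional network} $G$ also has Boolean variables and \emph{conditional arcs}, which may be loops. Each conditional arc has a threshold and a \emph{condition}, which is a set of equations $x=\sigma$ on distinct variables, with $\sigma\in\{0,1\}$. The arc is \emph{open} under an assignment $b$ if $b$ satisfies all these equations, and \emph{closed} otherwise. The network $G_b$ is obtained by making the open arcs special and removing the closed ones. The network $G^\circ$ is obtained by removing all conditional arcs.

A \emph{disc drawing} of $G$ is a plane drawing together with a closed disc that contains $G^\circ$, such that every conditional arc has its ends on the boundary of the disc and otherwise lies outside it.

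\section{A Planar Lookup Table}
\label{sec:table}

Fix $n\geq1$ and a nonempty set $\F\subseteq\{0,1\}^n$, with members $F_1<\cdots<F_N$ in lexicographic order. We construct a conditional network on variables $x_1,\ldots,x_n$ that can be solved with $6n-1$ deletions exactly under the assignments in $\F$. Put $m=2n$. Stage $j\in[m]$ tests the coordinate
\[
\pi(j)=\min\{j,\,m+1-j\}.
\]

\subsection{Construction}

\paragraph{Rows.}
A row $P$ is a path $v_0(P)\to\cdots\to v_N(P)$. Its ends are $\st(P)=v_0(P)$ and $\en(P)=v_N(P)$. The arc entering $v_p(P)$ has \emph{position} $p$. There are two kinds of rows.
\begin{itemize}
\item For $j\in[m-1]$ there is a \emph{carry row} $C_j$, all of whose arcs are deletable.
\item For $j\in[m]$ and $\sigma\in\{0,1\}$ there is a \emph{test row} $Q_j^\sigma$. Its arc at position $p$ is deletable if coordinate $\pi(j)$ of $F_p$ equals $\sigma$, and fixed otherwise.
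\end{itemize}
With $\Delta=N+1$, draw the rows as horizontal segments by placing
\[
v_p(Q_j^\sigma)\text{ at }\bigl((2j-1)\Delta-p,\ 2\sigma-1\bigr),
\qquad v_p(C_j)\text{ at }(2j\Delta-p,\ 0).
\]

\paragraph{Ribbons.}
A \emph{ribbon} from a row $P$ to a row $P'$ consists of $N+1$ straight segments, called \emph{rungs}. Rung $p$, for $0\leq p\leq N$, is directed from $v_p(P)$ to $v_p(P')$. For each $\sigma$ we join consecutive rows of the sequence
\[
Q_1^\sigma,\ C_1,\ Q_2^\sigma,\ C_2,\ \ldots,\ C_{m-1},\ Q_m^\sigma
\]
by ribbons. The two sequences use opposite sides of the horizontal axis; see Figure~\ref{fig:table}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.68cm,y=1.5cm,font=\small]
\foreach \g in {1,-1}{
 \foreach \s in {1,3}{\foreach \p in {0,...,3}{
  \draw[gray,->] (4*\s-\p,\g)--(4*\s+4-\p,0);
  \draw[gray,->] (4*\s+4-\p,0)--(4*\s+8-\p,\g);}}
 \foreach \s in {1,...,4}{\draw[dashed,->] (4*\s-1,0.5*\g)--(4*\s+2,0.5*\g);}
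 \foreach \s in {1,3,5}{\draw[very thick,->] (4*\s,\g)--(4*\s-3,\g);}}
\foreach \s in {2,4}{\draw[very thick,->] (4*\s,0)--(4*\s-3,0);}
\foreach \j in {1,2,3}{
 \node[above] at (8*\j-5.5,1) {$Q_{\j}^1$};
 \node[below] at (8*\j-5.5,-1) {$Q_{\j}^0$};}
\node[right] at (8.5,0) {$C_1$};\node[right] at (16.5,0) {$C_2$};
\end{tikzpicture}
\caption{The first three stages of the core for $N=3$. Rows are thick, rungs are gray, and the middle parts of the return paths are dashed. Every crossing is a vertex.}
\label{fig:table}
\end{figure}

\begin{lemma}\label{lem:crossings}
Rungs cross only in consecutive ribbons $P^-\to P$ and $P\to P^+$ of the same sequence. Rung $p$ of the second ribbon crosses rung $q$ of the first exactly when $q<p$. The crossing is at vertical distance $(p-q)/(2\Delta)<1/2$ from $P$.
\end{lemma}
\begin{proof}
Number the ribbons of one sequence from $1$. Ribbon $s$ has first coordinates in $[s\Delta-N,(s+1)\Delta]$, so ribbons whose numbers differ by at least three are disjoint. Distinct rungs whose ribbon numbers have the same parity lie on distinct parallel lines. Only consecutive ribbons remain.

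Let $\st(P)$ have first coordinate $s\Delta$. At vertical distance $h$ from $P$, outgoing rung $p$ has first coordinate $s\Delta-p+\Delta h$ and incoming rung $q$ has first coordinate $s\Delta-q-\Delta h$. These agree exactly when $h=(p-q)/(2\Delta)$.
\end{proof}

Place a vertex at every crossing and at the midpoint of every rung. Each rung becomes a path of fixed arcs. Write $z_{p,q}$ for the crossing in Lemma~\ref{lem:crossings}; the row $P$ and the side will be clear from context. Rung $p$ of a ribbon $P\to P'$ visits
\begin{equation}\label{eq:rung}
v_p(P),\quad
\underbrace{z_{p,p-1},\ldots,z_{p,0}}_{\text{near }P},\quad
w_p,\quad
\underbrace{z_{N,p},\ldots,z_{p+1,p}}_{\text{near }P'},\quad
v_p(P')
\end{equation}
in this order, where $w_p$ is its midpoint. The first group of crossings is absent if $P$ begins its sequence, and the second is absent if $P'$ ends its sequence.

Give each ribbon $P\to P'$ a \emph{return path} of fixed arcs,
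\[
\en(P')\to w_N\to w_{N-1}\to\cdots\to w_0\to\st(P).
\]
Its middle arcs are horizontal. They cross nothing, because the midpoints of different ribbons occupy disjoint segments. By \eqref{eq:rung}, its first and last arcs are reversals of existing arcs and can be drawn beside them. The rows, ribbons and return paths form a plane digraph, which we call the \emph{core}.

\paragraph{Special arcs.}
For each test row $Q=Q_j^\sigma$, add a vertex $y_Q$, a deletable \emph{spare arc} $\en(Q)\to y_Q$, and a special arc $y_Q\to\st(Q)$ with threshold $3j-1$. Draw these just above $Q$ if $\sigma=1$ and just below it if $\sigma=0$. For $j\in[m-1]$, add a horizontal special arc
\begin{equation}\label{eq:top}
\st(Q_j^1)\to\en(Q_{j+1}^1)\qquad\text{with threshold }3j+1.
\end{equation}

\paragraph{Conditional arcs.}
For each $j\in[m]$ and $\sigma\in\{0,1\}$, add two arcs with the condition $x_{\pi(j)}=\sigma$:
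\begin{align}
\st(Q_j^{1-\sigma})&\to\st(Q_j^\sigma)&&\text{with threshold }3j,\label{eq:starts}\\
\en(Q_j^\sigma)&\to\en(Q_j^{1-\sigma})&&\text{with threshold }3j-1.\label{eq:ends}
\end{align}
The ends of the test rows lie on the outer face, in the same left-to-right order at the top and at the bottom. Each conditional arc joins a vertex to its mirror image. We can therefore draw all of them as nested curves around the right end of the picture. The result is the \emph{table} for $\F$. It has a disc drawing in which no conditional arc passes around the left end.

\medskip
Given an assignment $b\in\{0,1\}^n$, call the test row $Q_j^\sigma$ \emph{active} if $\sigma=b_{\pi(j)}$, and \emph{inactive} otherwise. We write $Q_j$ for the active row of stage $j$ and $\overline Q_j$ for the inactive one.

\subsection{From Deletions to Membership}

We first show that ordered cuts on the active rows identify $b$ with a member of $\F$. We then show that the special and conditional arcs force such cuts.

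\begin{lemma}\label{lem:chain}
Let $X$ be a set of deletable arcs containing exactly one arc of each carry row and at most one arc of each active row. Suppose that, for every $j\in[m-1]$, the core minus $X$ has neither a path $\st(Q_j)\reach\en(C_j)$ nor a path $\st(C_j)\reach\en(Q_{j+1})$. Then $b\in\F$.
\end{lemma}
\begin{proof}
\proofstep{The cuts are ordered.}
Let $c_j$ be the position deleted from $C_j$. If $Q_j$ had no deletion at a position at most $c_j$, we could follow $Q_j$ to rung $c_j$, take that rung, and follow $C_j$ to its end. If $Q_{j+1}$ had no deletion at a position at least $c_j$, we could follow $C_j$ to rung $c_j-1$, take that rung, and follow $Q_{j+1}$ to its end. Both paths are excluded. Hence every active row $Q_j$ has a deleted position $r_j$, and
\[
r_1\leq c_1\leq r_2\leq\cdots\leq c_{m-1}\leq r_m.
\]
Since position $r_j$ of $Q_j$ is deletable, $F_{r_j}$ agrees with $b$ in coordinate $\pi(j)$.

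\proofstep{The middle cut names $b$.}
We show by induction on $i\in[n]$ that every $F_p$ with $r_i\leq p\leq r_{m+1-i}$ agrees with $b$ in the first $i$ coordinates. The strings at positions $r_i$ and $r_{m+1-i}$ agree with $b$ in the first $i-1$ coordinates, by induction or trivially. They also agree with $b$ in coordinate $i=\pi(i)=\pi(m+1-i)$. A prefix common to two strings is shared by all strings lexicographically between them, which completes the step. For $i=n$ we obtain $F_{r_n}=b$.
\end{proof}

\begin{lemma}\label{lem:sound}
Let $G$ be the table for $\F$. Every admissible set of $G^\circ$ has at least $6n-1$ arcs. If $G_b$ has an admissible set of exactly $6n-1$ arcs, then $b\in\F$.
\end{lemma}
\begin{proof}
Each test row $Q$ forms a violation together with $\en(Q)\to y_Q\to\st(Q)$. Each carry row lies on the violation
\[
\st(C_j)\reach\en(C_j)\reach\st(Q_j^1)\to\en(Q_{j+1}^1)\reach\st(C_j),
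\]
which consists of $C_j$, a return path, the arc \eqref{eq:top}, and another return path. These $2m+(m-1)=6n-1$ violations share no deletable arcs. This proves the first statement.

Let $X$ be an admissible set of size $6n-1$ in $G_b$. It has exactly one arc on each of these violations. So it has exactly one arc on each carry row and at most one on each test row. If the core minus $X$ had a path $\st(Q_j)\reach\en(C_j)$, then a return path and the open arc \eqref{eq:starts} would complete the violation
\[
\st(Q_j)\reach\en(C_j)\reach\st(\overline Q_j)\to\st(Q_j).
\]
If it had a path $\st(C_j)\reach\en(Q_{j+1})$, then the open arc \eqref{eq:ends} and a return path would complete the violation
\[
\st(C_j)\reach\en(Q_{j+1})\to\en(\overline Q_{j+1})\reach\st(C_j).
\]
Thus Lemma~\ref{lem:chain} applies.
\end{proof}

\subsection{From Membership to a Certificate}

It remains to show that the crossing vertices and return paths do not spoil the intended solutions. For any assignment $b$, give each row two levels:
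\begin{equation}\label{eq:levels}
\begin{array}{c|ccc}
P & Q_j & \overline Q_j & C_j\\ \hline
\lo(P) & 3j-1 & 3j & 3j\\
\hi(P) & 3j+1 & 3j & 3j+3
\end{array}
\end{equation}
Inspection of the table gives
\begin{align}
&\lo(P)\leq\lo(P')\leq\hi(P)\leq\hi(P')&&\text{for every ribbon }P\to P',\label{eq:one}\\
&\hi(P^-)\leq\lo(P^+)&&\text{for consecutive ribbons }P^-\to P\to P^+.\label{eq:two}
\end{align}
Inequality \eqref{eq:two} is what allows a path to skip the row $P$ through a crossing.

\begin{lemma}\label{lem:labels}
Suppose that $b=F_r$. Let $X_r$ consist of the arcs at position $r$ of all carry rows and all active rows. These $2m-1$ arcs are deletable. The core has a labeling $\varphi$ with values in $[3m+1]$ that does not decrease along any arc outside $X_r$, and that satisfies $\varphi(\st(P))=\hi(P)$ and $\varphi(\en(P))=\lo(P)$ for every row $P$.
\end{lemma}
\begin{proof}
The arcs are deletable because $F_r$ agrees with $b$ in every coordinate.

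\proofstep{The labeling.}
For a row $P$, and for the midpoints of a ribbon $P\to P'$, put
\[
\varphi(v_p(P))=\begin{cases}\hi(P),&p<r,\\ \lo(P),&p\geq r,\end{cases}
\qquad
\varphi(w_p)=\begin{cases}\hi(P),&p<r,\\ \lo(P'),&p\geq r.\end{cases}
\]
For the crossings of consecutive ribbons $P^-\to P\to P^+$, put
\[
\varphi(z_{p,q})=\begin{cases}
\hi(P),&q<p<r,\\ \hi(P^-),&q<r\leq p,\\ \lo(P),&r\leq q<p.
\end{cases}
\]
Since $1\leq r\leq N$, the ends of every row have the required labels.

\proofstep{Rows and return paths.}
Along a row, the label can change only at position $r$. That arc is in $X_r$ unless the row is inactive, and then the two levels coincide. Along the return path of $P\to P'$, the labels are first $\lo(P')$ and then $\hi(P)$. They do not decrease, by \eqref{eq:one}.

\proofstep{Rungs.}
Consider rung $p$ of a ribbon $P\to P'$, in the order \eqref{eq:rung}.

Suppose that $p<r$. All vertices up to $w_p$ have label $\hi(P)$. So do the crossings $z_{p',p}$ near $P'$ with $p'\geq r$. The remaining vertices come later and have label $\hi(P')$, which is at least $\hi(P)$.

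Suppose that $p\geq r$. The vertex $v_p(P)$ and the crossings $z_{p,q}$ near $P$ with $q\geq r$ have label $\lo(P)$. Next come the crossings with $q<r$, if $P$ has a predecessor $P^-$, and they have label $\hi(P^-)$. All vertices from $w_p$ on have label $\lo(P')$. By \eqref{eq:one} and \eqref{eq:two}, $\lo(P)\leq\hi(P^-)\leq\lo(P')$. If there is no predecessor, we need only $\lo(P)\leq\lo(P')$.

Every arc of the core lies on a row, a return path or a rung, so the proof is complete.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $G$ be the table for $\F$, and let $b\in\F$. Then $G_b$ has a set of $6n-1$ deletable arcs certified by a labeling with values in $[6n+1]$.
\end{lemma}
\begin{proof}
Take the set and the labeling from Lemma~\ref{lem:labels}, and also delete the spare arcs of the $m$ inactive rows. This gives $3m-1=6n-1$ arcs. Put $\varphi(y_Q)=3j-1$ for both test rows $Q$ of stage $j$. The spare arc of the active row then has label $3j-1$ at both ends.

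The arc $y_Q\to\st(Q)$ has tail label $3j-1$ and head label at least $3j$. The arc \eqref{eq:top} has tail label at most $3j+1$ and head label at least $3j+2$. The open arc \eqref{eq:starts} has labels $3j$ and $3j+1$, and the open arc \eqref{eq:ends} has labels $3j-1$ and $3j$. In each case the threshold condition holds.
\end{proof}

\section{Removing the Conditions}
\label{sec:rings}

This section replaces the variables of a conditional network by choices of deleted arcs, while keeping the drawing plane. Encoding a variable by the two minimum vertex covers of an even cycle is standard; it is also used in~\cite[Section~6.3]{SX}. Here we need a version that deletes arcs and that other paths can cross in both directions.

\begin{lemma}\label{lem:rings}
Let $G$ be a conditional network with a disc drawing, $\nu\geq1$ variables, and $g\geq1$ conditional arcs whose thresholds lie in $\{0,\ldots,B-1\}$. In polynomial time we can construct a plane network $G^*\supseteq G^\circ$ with $O(\nu g)$ new vertices and arcs and no new loops, such that the following hold.
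\begin{enumerate}
\item Every admissible set $X$ of $G^*$ contains at least $9\nu g$ new arcs. If it contains exactly this many, then $X\cap A(G^\circ)$ is admissible in $G_b$ for some assignment $b$.
\item If $X$ is certified in some $G_b$ by a labeling with values in $\{0,\ldots,B\}$, then $X$ together with $9\nu g$ new arcs is certified in $G^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Surround the disc by a thin annulus. Each conditional arc crosses the annulus twice, and we call these two pieces \emph{spokes}. The first is a \emph{leaving} spoke and the second is a \emph{returning} spoke. Both inherit the condition of the arc. Number the spokes $1,\ldots,2g$ in cyclic order. Keep the part of each conditional arc beyond the annulus as a special arc with the same threshold, joining two new vertices. Inside the annulus we draw $\nu$ concentric rings, one for each variable, and rebuild the spokes.

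\proofstep{Rings.}
A ring has $6g$ \emph{periods}, indexed cyclically. Period $i$ has a vertex $h_i$ and three vertex-disjoint deletable arcs $\alpha_i,\beta_i,\gamma_i$. Write $e^-$ and $e^+$ for the tail and head of an arc $e$. Add the fixed arcs
\[
\alpha_i^+\to\beta_i^-,\qquad \beta_i^+\to\gamma_i^-,\qquad \alpha_{i+1}^+\to\gamma_i^-,\qquad h_i\to\beta_i^-,\qquad \beta_i^+\to h_i.
\]
Spoke $s$ \emph{owns} the periods $3s-2,3s-1,3s$. Put $\mu_i=-1$ if period $i$ is owned by a leaving spoke, and $\mu_i=B+1$ otherwise. Add the special arcs
\[
h_i\to\alpha_i^-\ \text{ with threshold }\mu_i,\qquad
\gamma_i^+\to h_i\ \text{ and }\ \gamma_i^+\to\alpha_{i+1}^-\ \text{ with threshold }\mu_i-1.
\]
Figure~\ref{fig:ring} gives a plane drawing. The arcs $\alpha_i$ point away from the disc, and the arcs $\gamma_i$ point towards it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,every node/.style={inner sep=2pt}]
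\node (a) at (0,1.6) {$\alpha_i^-$};\node (A) at (0,0) {$\alpha_i^+$};
\node (h) at (2.7,1.6) {$h_i$};
\node (b) at (1.8,0) {$\beta_i^-$};\node (B) at (3.6,0) {$\beta_i^+$};
\node (C) at (5.4,1.6) {$\gamma_i^+$};\node (c) at (5.4,0) {$\gamma_i^-$};
\node (d) at (7.6,1.6) {$\alpha_{i+1}^-$};\node (D) at (7.6,0) {$\alpha_{i+1}^+$};
\foreach \u/\v in {a/A,b/B,c/C,d/D}{\draw[very thick,->] (\u)--(\v);}
\foreach \u/\v in {A/b,B/c,D/c,h/b,B/h}{\draw[->] (\u)--(\v);}
\foreach \u/\v in {h/a,C/h,C/d}{\draw[dashed,->] (\u)--(\v);}
\node at (3.8,2.25) {side facing the disc};
\end{tikzpicture}
\caption{One period of a ring and its connection to the next. Deletable arcs are thick and special arcs are dashed.}
\label{fig:ring}
\end{figure}

For $\sigma\in\{0,1\}$, the ring is in \emph{state} $\sigma$ if its surviving deletable arcs are exactly the $\alpha_i$ and $\gamma_i$ with $i\equiv\sigma\pmod2$ and the $\beta_i$ with $i\not\equiv\sigma\pmod2$. Each state deletes $9g$ arcs.

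\proofstep{Spokes.}
Each spoke has $\nu+1$ \emph{junctions}: its two ends, and one new vertex between each pair of consecutive rings. Suppose that spoke $s$ crosses the ring of $x$ from junction $u$ to junction $u'$. For $\sigma\in\{0,1\}$, let $i$ be the member of $\{3s-1,3s\}$ with $i\equiv\sigma\pmod 2$. Let $e=\alpha_i$ if the spoke is leaving, and $e=\gamma_i$ if it is returning. Unless the condition of the spoke contains $x=1-\sigma$, add the fixed arcs $u\to e^-$ and $e^+\to u'$. We call the path $u\to e^-\to e^+\to u'$ a \emph{branch}.

The arc $e$ runs across the ring in the direction of the spoke, and different spokes own disjoint intervals of periods. Hence the drawing remains plane. This completes $G^*$. If each ring is in the state given by an assignment $b$, then a spoke has a surviving branch at every ring exactly when $b$ satisfies its condition.

\proofstep{Proof of (i).}
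Each ring contains the violations
\[
\begin{gathered}
\alpha_i^-\to\alpha_i^+\to\beta_i^-\to\beta_i^+\to h_i\to\alpha_i^-,\qquad
h_i\to\beta_i^-\to\beta_i^+\to\gamma_i^-\to\gamma_i^+\to h_i,\\
\alpha_{i+1}^-\to\alpha_{i+1}^+\to\gamma_i^-\to\gamma_i^+\to\alpha_{i+1}^-.
\end{gathered}
\]
So $X$ contains at least one of any two consecutive arcs in the cyclic sequence $\alpha_1,\beta_1,\gamma_1,\alpha_2,\ldots,\gamma_{6g}$ of length $18g$. It therefore contains at least $9g$ arcs of the ring, with equality only if the ring is in one of its two states.

If equality holds for all rings, their states define an assignment $b$. For every conditional arc open under $b$, the two spokes and the special arc between them give a path in $G^*-X$ with the same ends and exactly one special arc. A violation in $G_b-X$ would thus give one in $G^*-X$.

\proofstep{Proof of (ii): labeling the spokes.}
Put every ring in the state given by $b$, and keep the given labels on $G^\circ$. For a conditional arc with threshold $\tau$, label the tail of its new special arc by $\tau$ and the head by $\tau+1$. Both ends of every spoke now have labels in $\{0,\ldots,B\}$.

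If the arc is open, then on each of its spokes the first junction has a label no larger than the last. Give all intermediate junctions the label of the first. If the arc is closed, each of its spokes has a ring at which no branch survives. Give the junctions before that ring the label of the first junction, and those after it the label of the last. In both cases, labels do not decrease from one junction to the next along a surviving branch.

\proofstep{Proof of (ii): labeling the rings.}
Label $h_i$ by $\mu_i$. Label the tail of every deleted ring arc by $+\infty$ and its head by $-\infty$. Give the two ends of a surviving deletable ring arc a common label, as follows.
\begin{itemize}
\item An arc on a branch receives the label of the junction preceding it.
\item Any other $\alpha_i$ receives $+\infty$, and any other $\gamma_i$ receives $-\infty$.
\item The arc $\beta_i$ receives $\mu_i$.
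\end{itemize}
The fixed arcs of all branches then satisfy their inequalities. Each of the arcs $\alpha_i^+\to\beta_i^-$, $\beta_i^+\to\gamma_i^-$ and $\alpha_{i+1}^+\to\gamma_i^-$ joins two consecutive deletable arcs, one of which is deleted. So its tail has label $-\infty$ or its head has label $+\infty$. The arcs $h_i\to\beta_i^-$ and $\beta_i^+\to h_i$ are also satisfied, whether or not $\beta_i$ is deleted.

For the special arcs of the ring it suffices to show
\[
\varphi(\gamma_i^+)\leq\mu_i-1
\qquad\text{and}\qquad
\varphi(\alpha_i^-)>\max\{\mu_{i-1},\mu_i\}.
\]
The label of $\gamma_i^+$ is $-\infty$ unless $\gamma_i$ lies on a returning spoke. In that case it is at most $B=\mu_i-1$. The label of $\alpha_i^-$ is $+\infty$ unless $\alpha_i$ lies on a leaving spoke. In that case it is nonnegative. Moreover, a spoke has no branch in its first period, so it owns both $i-1$ and $i$, and $\mu_{i-1}=\mu_i=-1$. This proves (ii).
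\end{proof}

\section{Returning to the Deletion Problems}
\label{sec:return}

We combine the tables into a reduction from \textsc{Set Cover}, remove the distinction between deletable and fixed arcs, and prove the two theorems.

\subsection{Reduction from Set Cover}

\begin{lemma}\label{lem:setcover}
From an instance $(n,\F,\ell)$ of \textsc{Set Cover} with $\F\neq\emptyset$ and $1\leq\ell\leq n$, we can compute in polynomial time a loopless plane network $H$ with $O(n^4)$ special arcs and an integer $K=O(n^4)$ such that:
\begin{enumerate}
\item for a YES-instance, $H$ has a certified set of size $K$;
\item for a NO-instance, $H$ has no admissible set of size at most $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
View $\F$ as a set of $n$-bit strings. For each $i\in[\ell]$, take a table for $\F$ on its own variables $x_{i,1},\ldots,x_{i,n}$. For each element $c\in[n]$, add a new vertex with a conditional loop of threshold $0$ and condition
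\[
x_{1,c}=0,\ \ldots,\ x_{\ell,c}=0.
\]
Call the resulting conditional network $G$. To obtain a disc drawing, stack the tables vertically, join their discs at the left ends by a strip, and put the new vertices on the boundary of that strip. There are $\nu=\ell n$ variables and $g=8\ell n+n$ conditional arcs. Apply Lemma~\ref{lem:rings} with $B=6n+1$, and put
\[
H=G^*,\qquad K=\ell(6n-1)+9\nu g=O(n^4).
\]
Each table has $O(n)$ special arcs and $O(n|\F|^2)$ vertices, which gives the remaining bounds.

Suppose that $b^1,\ldots,b^\ell\in\F$ cover $[n]$, with repetitions allowed. Assign $b^i$ to the variables of table $i$. All the loops are then closed. Use Lemma~\ref{lem:complete} in every table and label the vertices of the loops by $0$. Lemma~\ref{lem:rings}(ii) gives a certified set of size $K$.

Conversely, let $X$ be admissible in $H$ with $|X|\leq K$. By Lemma~\ref{lem:sound}, it has at least $6n-1$ arcs in each table. By Lemma~\ref{lem:rings}(i), it has at least $9\nu g$ other arcs. All these bounds are therefore attained, and $X\cap A(G^\circ)$ is admissible in $G_b$ for some $b=(b^1,\ldots,b^\ell)$. Lemma~\ref{lem:sound} gives $b^i\in\F$ for every $i$. An open loop would be a violation, so all loops are closed and the sets $b^i$ cover $[n]$.
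\end{proof}

\subsection{Protecting Vertices and Arcs}

We use the familiar device of replacing an undeletable vertex by a grid; compare~\cite{JPvL}. Let $H$ be a loopless plane network, let $T\subseteq V(H)$ be a possibly empty set of terminals, and let $K$ be a budget. Define a planar digraph $D(H,T,K)$ as follows.

Replace each deletable arc by one path of length two, and every other arc by $K+1$ parallel such paths. Call these paths \emph{links}. Then replace each vertex $v\notin T$ by a cylindrical grid with all edges directed both ways. The grid has $K+1$ concentric cycles and one radial path for each link incident with $v$; add unused radial paths if there are fewer than three. Attach the links, in their cyclic order, to the outer ends of distinct radial paths.

Contracting the grids shows that every walk of $D(H,T,K)$ between grids or terminals projects to a walk of $H$. Deleting the middle vertex, or one arc, of the link of a deletable arc $e$ excludes $e$ from these projections. The next lemma goes in the other direction.

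\begin{lemma}\label{lem:protect}
Let $Y$ be a set of at most $K$ arcs and nonterminal vertices of $D=D(H,T,K)$. There are a set $X$ of at most $|Y|$ deletable arcs of $H$ and vertices $\hat v$ of $D-Y$, one for each $v\in V(H)$, with the following property. We have $\hat v=v$ for $v\in T$, and for every arc $e=u\to v$ of $H-X$ there is a path $\hat u\reach\hat v$ in $D-Y$ that uses one link of $e$ and no other link.
\end{lemma}
\begin{proof}
The \emph{channel} of a link consists of the link and the radial paths attached to it. Channels are disjoint outside $T$. Let $X$ consist of the deletable arcs whose channel meets $Y$. Then $|X|\leq|Y|$, and every arc of $H-X$ has a channel untouched by $Y$.

For $v\notin T$, some concentric cycle in the grid of $v$ is untouched by $Y$. Choose $\hat v$ on it. Every radial path meets this cycle. The required path follows the chosen cycle of $u$, an untouched channel of $e$, and the chosen cycle of $v$. The cycle is omitted at a terminal.
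\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:setcover}, it suffices to give polynomial parameter transformations from \textsc{Set Cover}. We may assume $\ell\leq n$, since a minimal cover has at most $n$ sets. The cases $\ell=0$ and $\F=\emptyset$ can be decided directly. Let $H$ and $K$ be given by Lemma~\ref{lem:setcover}. Every target instance has budget $K$.

On a YES-instance, let $X$ be a set of size $K$ certified by $\varphi$. For each arc of $X$ we delete the middle vertex of its link in the vertex version, or one arc of its link in the arc version. On a NO-instance, we consider an arbitrary permitted set $Y$ of at most $K$ deletions. Lemma~\ref{lem:protect} gives a corresponding set $X$, and $H-X$ contains a violation.

\proofstep{Subset DFVS.}
Let $D=D(H,\emptyset,K)$, and let $S$ consist of the middle vertices of all links of special arcs. Then $|S|=O(n^8)$. On a YES-instance, a surviving cycle through $S$ would project to a closed walk of $H-X$ that uses a special arc, contrary to the certificate. On a NO-instance, the violation lifts to a closed walk of $D-Y$ that visits $S$ exactly once. This walk contains a cycle through $S$.

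\proofstep{DOCT.}
In the preceding digraph, subdivide every arc once, except the arcs entering $S$. The length of a closed walk now has the parity of its number of visits to $S$. On a YES-instance no surviving cycle meets $S$, so none is odd. On a NO-instance, regard the deletion of a subdivision vertex, or of an arc incident with it, as the deletion of the original arc. The lifted violation is then an odd closed walk, and it contains an odd cycle.

\proofstep{Skew Multicut and Directed Multicut.}
Replace every special arc $e=u\to v$ of $H$ by two fixed arcs $u\to t_e$ and $s_e\to v$, where $s_e$ and $t_e$ are new terminals. Call the resulting plane network $H'$ and its terminal set $T$. Then $|T|=O(n^4)$. Let $D=D(H',T,K)$. Order the terminals by decreasing threshold of their arc $e$. Among equal thresholds, put all sources $s_e$ before all sinks $t_e$. Thus $s_e$ precedes $t_f$ exactly when $\tau(e)\geq\tau(f)$.

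A path between distinct terminals must run from some $s_e$ to some $t_f$. On a YES-instance, such a surviving path projects to a walk in $H-X$ from the head $v$ of $e$ to the tail $u$ of $f$. Hence
\[
\tau(e)<\varphi(v)\leq\varphi(u)\leq\tau(f),
\]
so $t_f$ precedes $s_e$ and the path is permitted. On a NO-instance, let $e$ be the special arc of the violation. The rest of the violation gives a walk from $s_e$ to $t_e$ in $H'-X$, and this lifts to $D-Y$. Since $s_e$ precedes $t_e$, the set $Y$ is not a solution. Listing the forbidden pairs explicitly gives the result for \textsc{Directed Multicut}.
\end{proof}

\subsection{Compression Before the Order Is Known}

Here the order of the terminals plays the role of the variables, so one core suffices.

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}]
Let $\F\subseteq\{0,1\}^n$ be nonempty, and take the core of its table. For each of the $6n-1$ rows $P$, add terminals $s_P,t_P$ and fixed arcs $s_P\to\st(P)$ and $\en(P)\to t_P$. Call this plane network $H_\F$, and let $D_\F=D(H_\F,T,k)$, where $T$ is the set of $12n-2$ terminals and $k=4n-1=2m-1$.

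For $b\in\{0,1\}^n$, give $s_P$ the level $\hi(P)$ and $t_P$ the level $\lo(P)$ from \eqref{eq:levels}. Order the terminals by decreasing level, with sinks before sources on equal levels. This order does not depend on $\F$, and a source precedes a sink exactly when its level is larger. We claim that $D_\F$ has a solution of size at most $k$ for this order if and only if $b\in\F$.

If $b\in\F$, use the $k$ deletions of Lemma~\ref{lem:labels}. Its labeling shows that no source reaches a sink of lower level.

Conversely, by Lemma~\ref{lem:protect}, a solution gives a set $X$ of at most $k$ deletable arcs such that no source reaches a sink of lower level in $H_\F-X$. Each of the $k$ carry rows and active rows has $\hi(P)>\lo(P)$, so it contains exactly one arc of $X$. Also $\hi(Q_j)>\lo(C_j)$ and $\hi(C_j)>\lo(Q_{j+1})$. Lemma~\ref{lem:chain} now gives $b\in\F$.

The string assigned to $D_\F$ therefore determines $\F$. There are $2^{2^n}-1$ choices of $\F$, but only $2^{2^n-1}-1$ strings of length at most $2^n-2$.
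\end{proof}

\section{Conclusion}

The polynomial kernel for planar DFVS does not extend to the subset, odd-cycle or skew-cut versions of the problem unless $\collapse$. What separates these problems from DFVS in our proof is that some directed cycles may survive. Such cycles allow a cut position to be passed along two alternative routes in the plane.

\paragraph{Minor-closed classes.}
Theorem~\ref{thm:main} classifies Subset DFVS on every minor-closed class of underlying graphs. If the class excludes a planar graph, it has bounded treewidth~\cite{RS}, and the problem is solvable in polynomial time because it is expressible in monadic second-order logic~\cite{ALS}. Otherwise the class contains all planar graphs, and the problem has no polynomial kernel on it unless $\collapse$. The corresponding classification for DFVS is open.

\paragraph{Acyclic digraphs.}
The cycles in our table cannot be removed just by dropping the return paths. Each crossing $z_{p,q}$ near a row $P$ lies on the closed walk $v_p(P)\reach z_{p,q}\reach v_q(P)\reach v_p(P)$. W\l odarczyk's question therefore remains open. Theorems~\ref{thm:main} and~\ref{thm:oblivious} show that a positive answer would have to use acyclicity, and could not follow from planarity and the order of the terminals alone.

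\paragraph{Directed multiway cut.}
Our certificates use a chain of $\Theta(n)$ levels, with paths permitted from lower levels to higher ones. \textsc{Directed Multiway Cut} permits no paths between distinct terminals, and we do not know how to imitate such a chain in it. Whether it has a polynomial kernel on planar digraphs remains open.

\end{document}
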